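\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ent}{\mathsf{S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{t_{\mathrm{pure}}}
\newcommand{\tm}{t_{\mathrm{mix}}}

\title{The number of copies needed to classify\\ generic multipartite entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two quantum states are equally entangled if they differ by a change of basis at each site. Polynomial invariants decide this question, and an invariant of degree $t$ can be measured on $t$ copies of the state. The least sufficient degree has been known only for a few small systems, and the general upper bounds are exponential in the number of sites. Here we determine it for generic states of $n$ sites of dimension $d$, for every $d$ and all sufficiently large $n$. We prove that $t$ copies determine almost every pure state, among all states and up to local unitaries, if and only if $t!>d$. In particular, three copies are necessary and sufficient for any large number of qubits. Our techniques also give the exact answer for generic mixed states, which is the least $t\ge4$ with $t!-(t-1)!\ge d^2$. For qubits this is four copies.
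\end{abstract}

\noindent\textbf{AMS subject classifications:} Primary 81P40; secondary 13A50, 81P18.\\
\textbf{Keywords:} Local unitary invariants, multipartite entanglement, generic identifiability, orbit recovery, entanglement of assistance.

\section{Introduction}

The classification of entanglement is one of the basic problems of quantum information theory. In its finest form, it asks for the features of a state that survive independent changes of basis by the parties who share it. Polynomial features are the most accessible ones, because a polynomial of degree $t$ in the density matrix is the expectation of an observable on $t$ copies~\cite{LLW04}. The degree therefore counts how many copies an experiment must hold in a common reference frame.

Problem~3 in Werner's list of open problems~\cite{KW05} asks whether polynomial invariants are complete, and asks for a finite complete family, in particular for many parties. Completeness follows from a general theorem on compact groups~\cite{OV90}. That theorem does not say what degree is needed. For two parties in a pure state the answer is the local dimension. For many parties, the number of parameters grows exponentially, and so do the known general bounds on the degree.

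We consider the following model. Let $V=\C^d$ with $d\ge2$, and let $H=V^{\otimes n}$. A \emph{local unitary} is an operator $U=U_1\otimes\dots\otimes U_n$ with $U_i\in \mathrm U(d)$. Two states (density matrices) on $H$ are \emph{equivalent} if they are conjugate by a local unitary. If $t$ copies of $\rho$ undergo the same Haar-random local unitary, the resulting state is
\begin{equation}\label{eq:moment}
\cM_t(\rho)=\int (U\rho U^*)^{\otimes t}\,\mathrm dU .
\end{equation}
We say that \emph{$t$ copies determine $\rho$} if every state $\rho'$ with $\cM_t(\rho')=\cM_t(\rho)$ is equivalent to $\rho$. No assumption is made on $\rho'$.

In this paper, we find the least such $t$ for almost every $\rho$, once $n$ is large in terms of $d$. It does not depend on $n$. For pure and mixed states, respectively, it equals
\[
\tp=\min\{t:\ t!>d\},\qquad \tm=\min\{t\ge4:\ t!-(t-1)!\ge d^2\}.
\]
The first values are as follows.
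\begin{center}
\begin{tabular}{c|cccccc}
$d$ & $2$--$4$ & $5$ & $6$--$9$ & $10$--$23$ & $24$ & $25$--$65$\\ \hline
$\tp$ & 3&3&4&4&5&5\\
$\tm$ & 4&5&5&6&6&7
\end{tabular}
\end{center}
Thus the cubic invariants of a generic many-qubit pure state contain all the information about its entanglement, while the quadratic ones leave exponentially many parameters free. For large $d$, a many-party pure state needs about $\log d/\log\log d$ copies, whereas a two-party state needs $d$.

\section{Overview}
We first review what was known, and then describe the steps of the proof.

\subsection{Existing methods}

For $\pi=(\pi_1,\dots,\pi_n)\in S_t^n$, let $\pi_i$ permute the $t$ copies of site $i$, and put
\[
I_\pi(\rho)=\tr\big[(\pi_1\otimes\dots\otimes\pi_n)\,\rho^{\otimes t}\big].
\]
By Schur--Weyl duality, these functions span the invariants of degree $t$~\cite{GRB98,Rai00}. Knowing $\cM_t(\rho)$ is therefore the same as knowing all invariants of degree at most $t$.

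Complete families are known for mixed states of two qubits~\cite{Mak02} and pure states of three qubits~\cite{Sud01}. For general systems, degree bounds valid for all states appear in~\cite{QSY14,TM17,Tur17}. They are at least exponential in $n$; the bound stated in~\cite{Tur17} is $d^{4n}$. Normal forms~\cite{Kra10} decide equivalence from a full description of the state, but do not give invariants of low degree.

The closest earlier work is that of Jing, Fei, Li, Li-Jost and Zhang~\cite{JFL15}. They give invariants for generic mixed states of $n$ qubits, built from repeated products of flattened correlation tensors, with no bound on the degree that is uniform in $n$. Mitchison~\cite{Mit10} constructs a family for pure qubit states that accounts for about half of the parameters. Szalay~\cite{Sza12} lists all the cubic invariants. Recent work shows that traces of products of marginals, which form a subfamily of the $I_\pi$, are incomplete even when all degrees are allowed~\cite{MS26,ZX26}. To our knowledge, no degree independent of $n$ was previously known to suffice for generic states, even for qubits.

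\subsection{The method of moments}

A pure state has about $2d^n$ real parameters, and there are at most $(t!)^{n-1}$ distinct functions $I_\pi$. This count gives the lower bound $t!>d$. It does not show that the invariants are algebraically independent, or that the equations they define have only one solution. We prove both in three steps.

First, cubic invariants determine all marginals of bounded size, up to one local unitary. This fixes the local frames.

Second, the moment equations have finitely many solutions, even after a few sites are traced out. Here the condition $t!>d$ enters as an inequality between entropies of the space of invariant forms. We convert entropy into rank with the min-cut theorem for entanglement of assistance, due to Horodecki, Oppenheim and Winter~\cite{HOW07} and, for up to four parties, to Smolin, Verstraete and Winter~\cite{SVW05}. That theorem gives the rank only up to a subexponential factor, so we amplify it to full rank.

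Third, finiteness implies uniqueness. Since any two sites can be traced out, a family of spurious solutions must be preserved by every two-site gate. Such gates are universal~\cite{BB02}, and this excludes the family.

\subsection{Non-generic states}

The exceptional set cannot be removed. Sudbery~\cite{Sud01} showed that cubic invariants leave a free parameter for pure states of three qubits. If $t<d$, two distinct Schmidt spectra can share their first $t$ power sums. Appending sites in a product state to these examples gives, for every $d$ and $n\ge3$, pure states that $\tp$ copies do not determine.

\subsection{The mixed-state problem}

For mixed states, a comparison of the total numbers of invariants and parameters gives the wrong answer. For qubits there are of order $5^n$ cubic invariants and only $4^n$ parameters, yet three copies fail. The obstruction is the correlation tensor of all $n$ sites, which appears in too few invariants. We show that the count for this one tensor is exact.

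\subsection{Connections to orbit recovery}

The state~\eqref{eq:moment} is the $t$th moment of the uniform measure on an orbit. For an orbit observed in Gaussian noise of large variance $\sigma^2$, the sample complexity is $\sigma^{2t}$, where $t$ is the least order of moments that identifies the orbit~\cite{BBK23}. Our theorems compute this order for the local unitary group. The distinction between finite and unique recovery, and the idea of solving for components one at a time by linear equations (frequency marching), are familiar from that literature; see~\cite{BBK23}.

\subsection{Notation}

We write $\rho_S$ for the marginal on $S\subset[n]$ and $H_S=V^{\otimes S}$. Let $W$ be the real space of traceless Hermitian $d\times d$ matrices with inner product $\tr(ab)$. Put $m=\dim W=d^2-1$ and $\g=W\otimes\C$. The \emph{correlation tensors} $T_S\in W^{\otimes S}$ of $\rho$ are defined by
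\[
\Big\langle T_S,\bigotimes_{i\in S}a_i\Big\rangle=\tr\Big(\rho_S\bigotimes_{i\in S}a_i\Big).
\]
The marginal $\rho_S$ is equivalent to the family $(T_A)_{A\subset S}$. We write $T_A\cdot T_B\in W^{\otimes(A\triangle B)}$ for the contraction over $A\cap B$. The pairing $\langle\cdot,\cdot\rangle$ is always bilinear.

Let $c_t$ be the dimension of the span of $S_t$ in $\End(V^{\otimes t})$. Then $c_t=t!$ for $t\le d$. For $d=2$ we have $c_3=5$ and $c_4=14$, and for $d=3$ we have $c_4=23$. Note that $\tp\le d$ for $d\ge3$ and $\tm\le d$ for $d\ge4$.

Von Neumann entropy is denoted by $\ent$, and $\log$ is in base $2$. ``Almost every'' refers to the uniform measure for pure states and to Lebesgue measure for mixed states.

\section{Fundamental limitations}

Below the thresholds, recovery fails even locally.

\begin{theorem}\label{thm:lower}
Fix $d\ge2$ and let $n$ be sufficiently large. If $t<\tp$, then almost every pure state $\rho$ has inequivalent pure states $\rho'$ arbitrarily close to it with $\cM_t(\rho')=\cM_t(\rho)$. If $t<\tm$, the same holds for mixed states.
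\end{theorem}

In other words, no measurement on any number of independently rotated batches of $t$ copies can identify the equivalence class. The proof is a dimension count, given in Appendix~\ref{app:lower}.

\section{Recovery of pure states}

Our main result is that the bound of Theorem~\ref{thm:lower} is attained.

\begin{theorem}\label{thm:pure}
For every $d\ge2$ there is $n_0(d)$ such that, for $n\ge n_0(d)$, almost every pure state on $(\C^d)^{\otimes n}$ is determined by $\tp$ copies.
\end{theorem}

\subsection{Few-body marginals}

The first step uses only three copies, whatever the value of $d$.

\begin{proposition}\label{prop:marg}
Fix $d$ and $q$, and let $n$ be sufficiently large. The following holds for almost every pure state $\rho$, and for almost every mixed state $\rho$. If $\rho'$ is any state with $\cM_3(\rho')=\cM_3(\rho)$, then there is a local unitary $U$ with $(U\rho'U^*)_S=\rho_S$ for all $|S|\le q$.
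\end{proposition}

We prove this in Appendix~\ref{app:marg}.

\subsection{From finiteness to uniqueness}

It is convenient to complexify. Let $\cV$ be the irreducible variety of rank-one operators $\psi\varphi$, with $\psi\in H$ and $\varphi\in H^*$ nonzero. Its dimension is $2\dim H-1$. Let $t=\tp$. Given $q$ and $R\subset[n]$, let $\Theta_R(\rho)$ be the list consisting of
\begin{itemize}
\item the invariants $I_\pi(\rho)$ for $\pi\in S_t^n$ with $\pi_i=\mathrm{id}$ for all $i\in R$, and
\item the marginals $\rho_S$ for $S\supset R$ with $|S|\le q$.
\end{itemize}

\begin{proposition}\label{prop:finite}
There is $q=q(d)$ with the following property. For every large $n$ there is $r\in[2,q]$ such that $\Theta_R$ is generically finite on $\cV$ whenever $|R|=r$.
\end{proposition}

The proof is in Appendix~\ref{app:upper}. The theorem now follows from a symmetry argument.

\begin{proof}[Proof of Theorem~\ref{thm:pure}]
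Let $\cZ\subset\cV\times\cV$ be the set of pairs with the same invariants of degree $t$ and the same marginals on at most $q$ sites. Let $\cZ_0$ be an irreducible component of $\cZ$ that dominates the first factor. We show that $\cZ_0$ is the diagonal.

For $|R|=r$, put $\cZ_R=\{(\rho,\rho'):\Theta_R(\rho)=\Theta_R(\rho')\}\supset\cZ$. By Proposition~\ref{prop:finite}, every irreducible closed subset of $\cZ_R$ that dominates the first factor has dimension $\dim\cV$. Hence $\cZ_0$ is a component of $\cZ_R$.

Conjugate both $\rho$ and $\rho'$ by an element of $\GL(H_R)$. The invariants in $\Theta_R$ depend only on $\tr_R\rho$ and do not change. The marginals in $\Theta_R$ are conjugated. So $\GL(H_R)$ preserves $\cZ_R$, and being connected, it preserves $\cZ_0$.

The stabilizer of $\cZ_0$ in $\GL(H)$ is thus a closed subgroup whose Lie algebra contains all two-site operators. These generate $\End(H)$: if $i\in S$ and $j\notin S$, commutators of $\g^{\otimes S}$ with $\g^{\otimes\{i,j\}}$ span $\g^{\otimes(S\cup\{j\})}$. Hence all of $\GL(H)$ preserves $\cZ_0$.

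For generic $\rho$, the fiber of $\cZ_0$ over $\rho$ is finite. It is preserved by the centralizer of $\rho$, which is the connected group $\GL_1\times\GL_{\dim H-1}$. Each $\rho'$ in the fiber therefore commutes with this group, so $\rho'=a\rho+bI$. Since $\rho'$ has rank one and $\tr\rho'=\tr\rho\ne0$, we get $\rho'=\rho$.

It follows that, for $\rho$ outside a proper closed subset of $\cV$, the relation $(\rho,\rho')\in\cZ$ forces $\rho'=\rho$. A nonzero polynomial in $(\psi,\varphi)$ is nonzero at $(\psi,\psi^*)$ for almost every $\psi$, and $\cZ$ is stable under simultaneous scaling. So this conclusion holds for almost every pure state $\rho$.

Finally, let $\rho'$ be any state with $\cM_t(\rho')=\cM_t(\rho)$. It is pure because $\tr\rho'^2=1$. Since $t\ge3$, Proposition~\ref{prop:marg} gives a local unitary $U$ with $(\rho,U\rho'U^*)\in\cZ$. Hence $U\rho'U^*=\rho$.
\end{proof}

\section{Mixed states}

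The same tools give the exact threshold for states of full rank.

\begin{theorem}\label{thm:mixed}
For every $d\ge2$ there is $n_1(d)$ such that, for $n\ge n_1(d)$, almost every mixed state on $(\C^d)^{\otimes n}$ is determined by $\tm$ copies.
\end{theorem}

Here the correlation tensors are independent variables, and they can be recovered in order of size. Proposition~\ref{prop:marg} gives the small ones. For a large set $S$, we use invariants that contain one factor $T_S$ and $t-1$ factors $T_A$ with $A\subsetneq S$. These are linear equations for $T_S$ with known coefficients. Each site contributes $c_t-c_{t-1}$ choices of equation and $d^2-1$ choices of unknown. In Appendix~\ref{app:mixed} we show that the system has full rank when the first number is the larger.

\section{Concluding remarks}

We have determined how many copies are needed to identify the entanglement class of a generic state of many parties. For both pure and mixed states, the answer is the least value permitted by a dimension count, and it is independent of the number of parties.

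Three limitations remain. We have not estimated $n_0(d)$ or $n_1(d)$, so the results say nothing about a fixed number of parties of large dimension. We give no bound on how errors in the moments affect the recovered state. Finally, the proof for pure states does not provide an efficient algorithm.

\appendix

\section{Proof of the lower bound}\label{app:lower}

The map $\cM_t$ is real analytic on the connected manifold of pure states, and on that of full-rank states. Its differential has maximal rank off a null set. Near a point of maximal rank, the fiber is a manifold whose dimension is the nullity of the differential. Orbits have dimension at most $nm$, so it suffices to show that the nullity always exceeds $nm$.

For a pure state, $I_\pi$ is unchanged when all $\pi_i$ are multiplied by a common permutation. If $t!\le d$, there are at most $d^{n-1}$ distinct functions $I_\pi$, and this family is closed under complex conjugation. The nullity is at least $2d^n-2-d^{n-1}$, which exceeds $nm$ for large $n$.

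For mixed states we may take $t=\tm-1\ge3$. Let $M$ be the space of $\mathrm U(d)$-invariant multilinear forms on $\g\times\End(V)^{t-1}$. Its dimension is $\mu=c_t-c_{t-1}$, and $\mu\le m$ by the definition of $\tm$ and the values of $c_t$. The derivative of $I_\pi$ in a direction $x\in W^{\otimes n}$ has the form $\omega(x,\rho,\dots,\rho)$ with $\omega\in M^{\otimes n}$.

Only the part of $\omega$ that is symmetric in two of the $\rho$ arguments matters. Their exchange acts on $M$ with both eigenvalues $\pm1$, as the forms $\tr(xa_1)\tr a_2\pm\tr(xa_2)\tr a_1$, multiplied by the remaining traces, show. Its trace $\chi$ therefore satisfies $|\chi|\le\mu-2$, and the symmetric part of $M^{\otimes n}$ has dimension $(\mu^n+\chi^n)/2$. The nullity is at least $(m^n-(m-2)^n)/2$, which exceeds $nm$ for large $n$. \qed

\section{Recovery of few-body marginals}\label{app:marg}

We use the invariants
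\begin{equation}\label{eq:cubic}
\langle T_S,T_S\rangle,\qquad \langle T_{A\triangle B},\,T_A\cdot T_B\rangle ,
\end{equation}
which are invariant under the larger group $\mathrm O(W)^n$. We will often use the following observation. Let $A,A'$ be disjoint, and let $b$ range over $m^{|A|+|A'|}$ further sites. Then, generically,
\begin{equation}\label{eq:span}
\text{the tensors } T_{A\cup\{b\}}\cdot T_{A'\cup\{b\}} \text{ form a basis of } W^{\otimes(A\cup A')} .
\end{equation}
Indeed, different sites $b$ involve different variables, and each of these tensors can be made equal to any product tensor.

\begin{lemma}\label{lem:seed}
Let $\nu$ be large in terms of $m$, and consider the tensors $T_S$ with $S\subset[\nu]$ and $|S|\in\{2,3\}$. For $|Q|=5$, every $\mathrm O(W)^Q$-invariant polynomial in $T|_Q=(T_S)_{S\subset Q}$ is a rational function of the quantities~\eqref{eq:cubic} formed from these tensors.
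\end{lemma}

\begin{proof}
Fix an orthonormal basis of $W$. The invariants are spanned by complete contractions, so it suffices to treat a polynomial $P$ with rational coefficients. Take the entries of $T$ to be algebraically independent complex numbers. Let $F$ be the field generated over $\Q$ by the quantities~\eqref{eq:cubic}. For an ordered $5$-tuple $Q$, put $a_Q=P(T|_Q)$. By symmetry, either all $a_Q$ lie in $F$ or none does. Suppose that none does.

\smallskip
\emph{Step 1: a conjugate solution.} There is an $F$-embedding $\sigma$ of $\Q(T)$ into $\C$ that moves at least half of the $a_Q$. To see this, note that a uniformly random element of a suitable finite Galois group moves each algebraic $a_Q$ with probability at least $1/2$. Choose one that moves at least half of them, and extend it to $\bar F$. Then send a transcendence basis of $\bar F(T)$ over $\bar F$ to numbers that are algebraically independent over $\bar F(T)$. This moves every transcendental $a_Q$.

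The family $T'=\sigma(T)$ has algebraically independent entries and the same values of~\eqref{eq:cubic}. We will show that $T'|_Q$ lies in the $\mathrm O(m,\C)^Q$-orbit of $T|_Q$ for all but a fraction $O(1/\nu)$ of the sets $Q$. This is a contradiction.

\smallskip
\emph{Step 2: linearization.} Fix a set $B$ of $m^3$ sites. For $S=\{i,j\}$ disjoint from $B$ and $b\in B$, we have
\[
\langle T'_S,T'_{ib}\cdot T'_{jb}\rangle=\langle T_S,T_{ib}\cdot T_{jb}\rangle .
\]
By~\eqref{eq:span}, $T'_S=L_ST_S$ for an invertible linear map $L_S$. Its entries lie in the field $K_2$ generated by the entries of all $T_{ib}$ and $T'_{ib}$ with $b\in B$.

For $S=\{i,j,k\}$, the tensors $T_{ib}\cdot T_{jkb}$ give $T'_S=L_ST_S$ in the same way. Now $L_S$ is defined over the field $K_3$ generated by all two-body entries of $T$ and $T'$, together with the entries of all $T_{jkb}$ and $T'_{jkb}$ with $b\in B$. The transcendence degree of $K_s$ is $O(\nu^{s-1})$.

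Call $Q$ \emph{good} if it avoids $B$ and, for $s=2,3$, the entries of the $s$-body tensors in $T|_Q$ are algebraically independent over $K_s$. A greedy choice gives a family of $\Omega(\nu^s)$ five-sets, no two of which share $s$ sites. Their $s$-body entries are disjoint sets of independent variables. Hence at most $\operatorname{trdeg}K_s$ members of the family violate the condition for $s$. Averaging over permutations of the family shows that all but a fraction $O(1/\nu)$ of the sets $Q$ are good.

Fix a good $Q$. Every polynomial relation over $K_s$ among its $s$-body entries holds identically. In particular, each $L_S$ with $S\subset Q$ is orthogonal.

\smallskip
\emph{Step 3: two-body tensors.} View $T_{ij}$ as a matrix with $T_{ji}=T_{ij}^\top$, so that $L_{ji}(X^\top)=L_{ij}(X)^\top$. The invariant $\langle T_{ik},T_{ij}T_{jk}\rangle$ gives
\[
L_{ik}(XY)=L_{ij}(X)\,L_{jk}(Y)
\]
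for all matrices $X,Y$ and all distinct $i,j,k\in Q$.

Put $u_{ij}=L_{ij}(I)$. Since $L_{ik}(X)=L_{ij}(X)u_{jk}$, each $u_{jk}$ is invertible. From $u_{ij}u_{ji}u_{ik}=u_{ij}u_{jk}=u_{ik}$ we get $u_{ij}^{-1}=u_{ji}=u_{ij}^\top$. Label one site of $Q$ by $1$, put $u_{11}=I$, and replace $L_{ij}(X)$ by $u_{1i}L_{ij}(X)u_{j1}$. All $u_{ij}$ then become $I$, so $L_{ij}=L_{ik}=L_{jk}$. Thus all $L_{ij}$ equal one algebra automorphism, which commutes with transposition. Such an automorphism is conjugation by an orthogonal matrix. After applying an element of $\mathrm O(m,\C)^Q$ to $T'|_Q$, we may therefore assume that $T'_{ij}=T_{ij}$ on $Q$.

\smallskip
\emph{Step 4: three-body tensors.} The invariant $\langle T_{ijk},T_{kl}\cdot T_{ijl}\rangle$ now gives $T_{kl}L_{ijl}=L_{ijk}T_{kl}$, where $T_{kl}$ acts on the last tensor factor. Hence $L_{ijk}$ commutes with $T_{kl}T_{lk}$ for both sites $l\in Q\setminus\{i,j,k\}$. These two generic symmetric matrices generate the full matrix algebra at site $k$. The same holds at $i$ and $j$, so $L_{ijk}=\pm I$. The intertwining relation shows that the sign is the same for all triples. Applying $-I$ at every site, if necessary, gives $T'|_Q=T|_Q$.
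\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:marg}]
Each genericity condition below is the nonvanishing of a nonzero polynomial in a marginal of bounded size. It therefore holds for almost every mixed state. It also holds for almost every pure state, since every state on at most $n/2$ sites is the marginal of a pure state.

Apply Lemma~\ref{lem:seed} to a finite generating set of invariants for each five-set $Q$, and assume that the denominators do not vanish at $\rho$. Polynomial invariants separate the orbits of a compact group~\cite{OV90}. So there is $O^Q\in\mathrm O(W)^Q$ that carries the two- and three-body tensors of $\rho$ on $Q$ to those of $\rho'$.

On any four sites, these tensors generically have trivial stabilizer. Indeed, a stabilizing $O_i$ commutes with $T_{ij}T_{ji}$ and $T_{ik}T_{ki}$, so $O_i=\pm I$. The nonzero two-body tensors force the signs to agree, and a nonzero three-body tensor forces them to be positive. Hence $O^Q$ and $O^{Q'}$ agree on $Q\cap Q'$ when $|Q\cap Q'|=4$. They patch together to one $O\in\mathrm O(W)^n$ with $T'_S=O_ST_S$ for $|S|=2,3$, where $O_S=\bigotimes_{i\in S}O_i$.

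The same relation follows for $|S|=1$ by pairing $T_i$ with the tensors $T_{iab}\cdot T_{ab}$, which generically span $W$. For $4\le|S|\le q$ it follows by induction. Write $S=A\sqcup A'$ with $|A|=2$, and pair $T_S$ with the basis~\eqref{eq:span}, which involves only smaller sets.

It remains to identify each $O_i$. Contract $T_{ia}\otimes T_{ib}\otimes T_{iab}$ over the sites $a$ and $b$. As $\{a,b\}$ ranges over $m^3$ disjoint pairs, the resulting tensors generically span $W^{\otimes3}$. Applying the form $\tr(xyz)$ to any of them gives a cubic local unitary invariant. So $O_i$ preserves $\tr(xyz)$ as well as $\tr(xy)$. Extend $O_i$ complex linearly to $\End(V)$ with $O_i(I)=I$. It is then a $*$-automorphism, and hence is conjugation by a unitary.
\end{proof}

\section{Proof of the upper bounds}\label{app:upper}

\subsection{A min-cut lemma}

The following is a rank version of the theorem of~\cite{HOW07}. Their idea of measuring one helper at a time gives a short proof, which we include. We use strong subadditivity and Fannes' inequality in their standard forms~\cite{NC00}.

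\begin{lemma}\label{lem:mincut}
Let $\tau$ be a unit vector in $A\otimes B\otimes C_1\otimes\dots\otimes C_s$, and put $\mu(\tau)=\min_{J\subset[s]}\ent(AC_J)$. For every $\eta>0$ there are $K\ge1$ and linear functionals on $C_1^{\otimes K},\dots,C_s^{\otimes K}$ whose contraction with $\tau^{\otimes K}$ is an element of $A^{\otimes K}\otimes B^{\otimes K}$ of rank at least $2^{K(\mu(\tau)-\eta)}$.
\end{lemma}

\begin{proof}
The case $s=0$ is clear. Write $\mu=\mu(\tau)$ and $\Omega=\tau^{\otimes K}$. By induction on $s$, it suffices to find $K$ and a functional $c$ on $C_s^{\otimes K}$ such that $\tau'=c\Omega/\|c\Omega\|$ satisfies $\mu(\tau')\ge K(\mu-\eta/2)$.

For $J\subset[s-1]$, put $P=AC_J$ and $Q=BC_{[s-1]\setminus J}$. Both have entropy at least $\mu$. On each of $P^{\otimes K}$ and $Q^{\otimes K}$, project onto the eigenvalues of the reduced state of $\Omega$ that are at most $\lambda=2^{-K(\mu-\eta/4)}$. Call the resulting vector $\Omega_J$. By the law of large numbers, $\|\Omega-\Omega_J\|\to0$ as $K\to\infty$. The reduced operators $\varrho_P,\varrho_Q$ of $\Omega_J$ have norm at most $\lambda$ and trace at most $1$.

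Let $c$ be a standard complex Gaussian, and view $Z_J=c\Omega_J$ as a matrix from $Q$ to $P$. Wick's formula gives
\[
\E\tr(Z_JZ_J^*)^2=\tr\varrho_P^2+\tr\varrho_Q^2\le2\lambda,
\qquad \E\|c\Omega-Z_J\|^2=\|\Omega-\Omega_J\|^2 ,
\]
as well as $\E\|c\Omega\|^2=1$ and $\E\|c\Omega\|^4\le2$. By the Paley--Zygmund inequality, $\|c\Omega\|^2\ge1/2$ with probability at least $1/8$. By Markov's inequality, some such $c$ also makes each of the two displayed quantities at most $2^{s+4}$ times its mean, for all $J$.

For this $c$, the vector $\tau'$ is within $o(1)$ of $Z_J/\|Z_J\|$. The latter has purity $O(\lambda)$ on $P^{\otimes K}$, and hence entropy at least $K(\mu-\eta/4)-O(1)$. By Fannes' inequality the two entropies differ by $o(K)$, which proves the claim.
\end{proof}

\subsection{From entropy to injectivity}

We treat two systems of spaces $X_0,X_1,\dots,X_s$ together.
\begin{itemize}
\item In the \emph{pure system}, $t=\tp$ and $s=2t-1$. There are $t$ \emph{ket slots} with space $V$, of which $X_0$ is the first, and $t$ \emph{bra slots} with space $V^*$.
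\item In the \emph{mixed system}, $t=\tm$ and $s=t-1$. Here $X_0=\g$ and $X_1=\dots=X_s=\End(V)$.
\end{itemize}
Let $M$ be the space of $\mathrm U(d)$-invariant multilinear forms on $X_0\times\dots\times X_s$. In the pure system, $M$ is spanned by the perfect matchings of kets with bras, and $\dim M=c_t>d$. In the mixed system, $\dim M=c_t-c_{t-1}>m$. Elements of $M^{\otimes N}$ are forms on $X_0^{\otimes N}\times\dots\times X_s^{\otimes N}$.

Given integers $h$ and $K$, put $\cX=X_0^{\otimes hK}\otimes(\C^{2^K})^{\otimes s}$. A tuple $Y$ of linear maps $Y_i:\C^{2^K}\to X_i^{\otimes hK}$ defines a linear map $\Phi_Y:\cX\to(M^{\otimes hK})^*$ by
\[
\Phi_Y(x\otimes\ell_1\otimes\dots\otimes\ell_s)(\omega)=\omega(x,Y_1\ell_1,\dots,Y_s\ell_s).
\]

\begin{lemma}\label{lem:cover}
For either system there is $h$ such that, for every $\eta>0$, there is $K_0$ with the following property. Let $K$ be a positive multiple of $K_0$, and let $\cW$ be a finite-dimensional space. Suppose we are given more than $2^{\eta K}\ln\dim\cW$ injective linear maps $\Gamma_\beta:\cW\to\cX\otimes\C^{p_\beta}$. Then there are tuples $Y^\beta$ such that the maps $(\Phi_{Y^\beta}\otimes I)\Gamma_\beta$ have no common nonzero kernel vector.
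\end{lemma}

\begin{proof}
Consider the maximally mixed state on $M\subset X_0^*\otimes\dots\otimes X_s^*$. By Schur's lemma, slot $0$ has entropy $\log\dim X_0$. We claim that
\begin{equation}\label{eq:gap}
\ent(\{0\}\cup J)>\log\dim X_0\qquad\text{for all nonempty }J\subset[s].
\end{equation}

In the mixed system, the left side depends only on $|J|$. It is concave in $|J|$ by strong subadditivity, and it runs from $\log m$ to $\log\dim M>\log m$. This gives~\eqref{eq:gap}.

In the pure system, let $\ent(a,b)$ be the entropy of $a$ kets and $b$ bras. It is concave in each variable for the same reason, and $\ent(t,t)=\log c_t$. By Schur--Weyl duality, the reduced state on all kets has eigenvalues $f_\lambda/(c_td_\lambda)$, where $f_\lambda$ and $d_\lambda$ are the dimensions of the representations of $S_t$ and $\mathrm U(d)$ indexed by $\lambda$. We have $f_\lambda\le d_\lambda$. For $t\le d$ this holds because $f_\lambda$ is the dimension of a weight space. For $(d,t)=(2,3)$ the pairs are $(1,4)$ and $(2,2)$. Hence $\ent(t,0)=\ent(0,t)\ge\log c_t>\log d$. Concavity in $a$ gives $\ent(a,t)\ge\log c_t$ for all $a$, and $\ent(a,0)>\log d$ for $a\ge2$. Concavity in $b$ then gives~\eqref{eq:gap}.

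Let $\theta\in M^*\otimes X_0^*\otimes\dots\otimes X_s^*$ be the normalized evaluation tensor, which purifies the above state. Let $\tau$ be the product of $\theta^{\otimes h}$ with $s$ maximally entangled pairs of qubits. Give $(M^*)^{\otimes h}$ to $B$, give $(X_0^*)^{\otimes h}$ to $A$, and give $(X_i^*)^{\otimes h}$ to $C_i$. Split the $i$th pair between $A$ and $C_i$. Then $\ent(A)=\log\dim A=h\log\dim X_0+s$. By~\eqref{eq:gap}, $\mu(\tau)=\log\dim A$ when $h$ is large.

A functional on $C_i^{\otimes K}$ is the same as a map $Y_i$, and the contraction in Lemma~\ref{lem:mincut} is a multiple of $\Phi_Y$. That lemma and tensor powers therefore give, for all multiples $K$ of some $K_0$, a tuple $Y$ with
\[
\delta:=\operatorname{rank}\Phi_Y/\dim\cX\ge2^{-\eta K}.
\]

The group $\mathrm U(d)^{hK}\times\mathrm U(2^K)^s$ acts irreducibly on $\cX$. For each $g$ in this group, $\Phi_Y\circ g$ is again of the form $\Phi_{Y'}$, because the forms are invariant. Let $\Pi$ be the orthogonal projection onto $(\ker\Phi_Y)^\perp$. The average of $g^{-1}\Pi g$ is $\delta I$. So for any subspace $Z\subset\cX\otimes\C^p$, with orthogonal projection $\Pi_Z$, some $g$ satisfies
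\[
\operatorname{rank}\big[(g^{-1}\Pi g\otimes I)\Pi_Z\big]\ge\tr\big[(g^{-1}\Pi g\otimes I)\Pi_Z\big]\ge\delta\dim Z .
\]
Choose the $Y^\beta$ one at a time, taking $Z$ to be the image under $\Gamma_\beta$ of the current common kernel. Each step multiplies the dimension of that kernel by at most $1-\delta$. After more than $\delta^{-1}\ln\dim\cW$ steps it is zero.
\end{proof}

\subsection{A block of sites}

Lemma~\ref{lem:cover} uses different vectors in different slots and in different trials $\beta$. A pure state supplies the same vector to every slot. We resolve this by superposing all the vectors, and using a few extra sites to select one term.

\begin{lemma}\label{lem:block}
In the pure system there are $N$ and dual bases $y_0,y_1,\dots$ of $E=V^{\otimes N}$ and $z^0,z^1,\dots$ of $E^*$ with the following property. For every $f\in E^*$ and $e\in\{0,1\}^t$, there is $\omega\in M^{\otimes N}$ such that
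\[
\omega(\xi,y_0,\dots,y_0;\,z^{e'_1},\dots,z^{e'_t})=\delta_{e,e'}\,f(\xi)
\qquad\text{for all }\xi\in E,\ e'\in\{0,1\}^t .
\]
The same holds with kets and bras exchanged.
\end{lemma}

\begin{proof}
It suffices to find $N$ and linear maps $Y:\C^2\to E$ and $Z:\C^2\to E^*$ such that every multilinear form on $E\times(\C^2)^{2t-1}$ can be written as
\begin{equation}\label{eq:onto}
\omega(\xi,Y\ell_2,\dots,Y\ell_t;\,Z\ell'_1,\dots,Z\ell'_t),\qquad\omega\in M^{\otimes N}.
\end{equation}
Indeed, this condition on $(Y,Z)$ is Zariski open. By symmetry, the mirror condition is then also nonempty and open. So is the condition that the images of $Y$ and $Z$ pair nondegenerately. Choose $(Y,Z)$ satisfying all three, take dual bases of the two images, and extend them.

\smallskip
\emph{Step 1: letters and patterns.} Write $V=V_1\oplus V_2$ with $\dim V_1=2$. For $b\in\{0,1\}$, choose \emph{ket letters} $u_{i,b}\in V_1$ for $2\le i\le t$, and \emph{bra letters} $v_{k,b}\in V_1^*$ for $1\le k\le t$, with algebraically independent coordinates. A \emph{pattern} assigns a ket letter to each ket slot $2,\dots,t$ and a bra letter to each bra slot. Let $\tau_b$ be the pattern that assigns $u_{i,b}$ to ket slot $i$ and $v_{k,b}$ to bra slot $k$.

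For a bra slot $j$, consider linear combinations $\omega_j$ of the matchings of kets $2,\dots,t$ with the bras other than $j$. We claim that, for each $b$ and each pattern $\kappa$, there are two values of $j$ for which some $\omega_j$ satisfies
\begin{equation}\label{eq:select}
\omega_j(\tau_b)=1,\qquad\text{and}\qquad\omega_j(\kappa)=0\ \text{ if }\kappa\ne\tau_b .
\end{equation}

Write $\tau=\tau_b$, and let $\kappa\neq\tau$. All matchings are nonzero on all patterns. So~\eqref{eq:select} can fail for $j$ only if the vectors of values of the matchings on $\kappa$ and on $\tau$ are proportional. In that case, for any two kets $i,i'\ge2$ and any two bras $k,k'\ne j$, the cross ratio
\[
\frac{\langle\kappa_k,\kappa_i\rangle\langle\kappa_{k'},\kappa_{i'}\rangle}
{\langle\kappa_k,\kappa_{i'}\rangle\langle\kappa_{k'},\kappa_i\rangle}
\]
equals the corresponding ratio for $\tau$. Pairings of letters are distinct irreducible polynomials in the coordinates. Unique factorization therefore gives
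\begin{equation}\label{eq:ufd}
\{(\kappa_k,\kappa_i),(\kappa_{k'},\kappa_{i'})\}=\{(\tau_k,\tau_i),(\tau_{k'},\tau_{i'})\}.
\end{equation}

Suppose that this happens for two slots $j\ne j'$. Since $t\ge3$, there is a third slot $k$. Applying~\eqref{eq:ufd} with $k'=j'$ and with $k'=j$ gives $\kappa_k\in\{\tau_k,\tau_{j'}\}\cap\{\tau_k,\tau_j\}$, so $\kappa_k=\tau_k$. Every other $k'$ differs from at least one of $j,j'$, so~\eqref{eq:ufd} now gives $\kappa=\tau$. This is a contradiction. Thus at most one $j$ fails, and the claim follows.

For a bra letter $v$, put $P(v)=\C v\oplus V_2^*$, and let $\lambda_v\in P(v)^*$ be the coefficient of $v$. Then $\langle p,u\rangle=\lambda_v(p)\langle v,u\rangle$ for $p\in P(v)$ and every ket letter $u$. Any two of the hyperplanes $P(v)$ span $V^*$.

\smallskip
\emph{Step 2: superposition.} Let $c$ be the number of patterns, and fix $\eta=1/(4c\log d)$. Take $h$ and a large $K$ from Lemma~\ref{lem:cover}, and put $L=\lceil2\eta K\rceil$. We use $hK$ \emph{main sites} and $cL$ \emph{selector sites}. The latter are indexed by pairs $(l,\kappa)$, where $l\in[L]$ and $\kappa$ is a pattern. For $\beta\in\{0,1\}^L$, put
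\[
u_{i,\beta}=\bigotimes_{(l,\kappa)}u_{i,\beta_l},\qquad
P_{k,\beta}=\bigotimes_{(l,\kappa)}P(v_{k,\beta_l}).
\]
For large $K$ we have $2(d-1)^{cL}\le2^K$. So we may regard $\C^2$ and each $\C^2\otimes P_{k,\beta}^*$ as subspaces of $\C^{2^K}$.

For each $\beta$, take a tuple as in Lemma~\ref{lem:cover}, to be chosen below. Write $Y_i^\beta$ for its ket maps and $Z_k^\beta$ for its bra maps. Define
\[
Y\ell=\sum_{i,\beta}u_{i,\beta}\otimes Y_i^\beta\ell,\qquad
Z\ell=\sum_{k,\beta}\sum_p p\otimes Z_k^\beta(\ell\otimes p^*),
\]
where $p$ runs over a basis of $P_{k,\beta}$ and $p^*$ over the dual basis.

\smallskip
\emph{Step 3: selection.} Fix $\beta$. At each selector site $(l,\kappa)$, choose one of the two slots $j$ that Step~1 provides for $(\beta_l,\kappa)$. At that site, use the form that pairs ket $1$ with bra $j$ and applies $\omega_j$ to the other slots. Let $\mathbf j$ denote the list of choices.

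Expand the sums defining $Y$ and $Z$ in~\eqref{eq:onto}. Each term induces a pattern at each level $l$. If that pattern is some $\kappa\ne\tau_{\beta_l}$, then the site $(l,\kappa)$ annihilates the term. The only surviving term has the component $(i,\beta)$ in each ket slot $i\ge2$ and the component $(k,\beta)$ in each bra slot $k$.

Let $\cW=E\otimes(\C^2)^{\otimes(2t-1)}$. As a function of the form used on the main sites, the surviving term is $\Phi_{(Y^\beta,Z^\beta)}\Gamma_{\beta,\mathbf j}$. Here $\Gamma_{\beta,\mathbf j}:\cW\to\cX$ leaves the main sites and the factors $\C^2$ unchanged, and acts at each selector site by
\[
\xi\longmapsto \xi|_{P(v_{j,\beta_l})}\otimes\bigotimes_{k\ne j}\lambda_{v_{k,\beta_l}}
\ \in\ \bigotimes_kP(v_{k,\beta_l})^* .
\]
The two hyperplanes available at each site span $V^*$, so $\Gamma_\beta=\bigoplus_{\mathbf j}\Gamma_{\beta,\mathbf j}$ is injective.

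There are at least $2^{2\eta K}$ values of $\beta$, while $\ln\dim\cW=O(K)$. By Lemma~\ref{lem:cover}, the tuples can be chosen so that no nonzero element of $\cW$ is annihilated by all the forms~\eqref{eq:onto}. These forms therefore fill $\cW^*$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:finite}}

Take $N$ from Lemma~\ref{lem:block}. Choose $w$ with $2^{w-2}\ge d^{2N+1}$, and put $q=(8w+1)N+1$. Write $n=r+KN$ with $2\le r\le N+1$. Given $R$ of size $r$, divide the other sites into $K$ blocks of $N$ sites, indexed cyclically.

Use the bases of Lemma~\ref{lem:block} on each block, and any dual bases indexed by $0,1,\dots$ on $H_R$. This gives dual bases $y_\alpha$ and $z^\alpha$ of $H$ and $H^*$, indexed by words $\alpha$. We write $\mathbf 0$ for the zero word.

To each pair $(b,a)$, consisting of a basis index $b$ of $H_R$ and a nonzero basis index $a$ of $E$, assign a distinct binary string of length $w-1$ that ends in $1$. Let $\alpha(k,b,a)$ be the word with letter $b$ on $R$, letter $a$ on block $k$, this string on blocks $k+1,\dots,k+w-1$, and zeros elsewhere. We say that this word \emph{starts} at $k$. Put
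\[
\psi=y_{\mathbf0}+\eps\sum_{k,b,a}y_{\alpha(k,b,a)},\qquad
\varphi=z^{\mathbf0}+\eps\sum_{k,b,a}z^{\alpha(k,b,a)} .
\]
Let $(x,\chi)$ be a tangent vector at $(\psi,\varphi)$, with coordinates $x_\alpha$ and $\chi_\alpha$. We will obtain coordinates of $(x,\chi)$ as limits, when $\eps\to0$, of linear combinations of rows of the Jacobian of $\Theta_R(\psi\varphi)$.

\smallskip
\emph{Spread words.} Call $\alpha$ \emph{spread} if it is nonzero on three blocks $k_1,k_2,k_3$ at pairwise distance at least $2w$. Let $a_1,a_2,a_3$ be its letters on those blocks, and let $b$ be its letter on $R$. Define sets of ket slots and sets of bra slots by
\[
A_1=A_3=\{1,2\},\quad A_2=\{1,3\};\qquad
B_1=\{1,2\},\quad B_2=\{2,3\},\quad B_3=\{3,1\}.
\]
Assign to bras $1,2,3$ the \emph{target words} $\alpha(k_1,b,a_1)$, $\alpha(k_2,0,a_2)$ and $\alpha(k_3,0,a_3)$. Assign $\mathbf0$ to the remaining bras. We build a multilinear form as a product over blocks.
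\begin{itemize}
\item On $R$, pair each ket with the bra of the same index.
\item On block $k_j$, take the $2\times2$ determinant of the pairings between the bras in $B_j$ and the kets in $A_j$. Multiply it by any matching of the remaining slots.
\item On any other block $p$, use the form of Lemma~\ref{lem:block} with $f=z^{\alpha_p}$, where $e$ lists the letters of the target words on $p$.
\end{itemize}
Evaluated at $(\psi,\dots,\psi;\varphi,\dots,\varphi)$, this form is a linear combination of the invariants in $\Theta_R$. Differentiate it, and expand the undifferentiated slots into words.

The determinant on $k_j$ vanishes if both kets in $A_j$ equal $y_0$ there, or if both bras in $B_j$ equal $z^0$ there. Each word $\alpha(k,b,a)$ carries a factor $\eps$ and is nonzero on at most one $k_j$. There are three cases.
\begin{itemize}
\item If a bra is differentiated, the kets contribute $\eps^3$. No slot lies in all three $B_j$, so the other bras contribute a further $\eps$.
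\item If a ket other than the first is differentiated, the bras contribute $\eps^3$. That ket does not lie in all three $A_j$, so again there is a further $\eps$.
\item If ket $1$ is differentiated, the bras contribute $\eps^3$. In a term of order exactly $\eps^3$, each of bras $1,2,3$ carries a word that is nonzero on one of the $k_j$. All other undifferentiated slots carry $\mathbf0$.
\end{itemize}

Consider a nonzero term of order $\eps^3$. None of its words starts at $p=k_j+w-1$, so all its bra letters on $p$ are binary. The form on $p$ then forces bra $j$ to have letter $1$ there. The word in bra $j$ is thus nonzero on $p$ and on one of $k_1,k_2,k_3$, and so it starts at $k_j$. Since this holds for each $j$, all bra letters on the other blocks are binary. The forms on those blocks then force the three words to be the target words.

In this one remaining term, the form on $R$ applies $z^b$ to $x$. The form on $k_j$ applies $\pm z^{a_j}$, and the form on any other block $p$ applies $z^{\alpha_p}$. The derivative is therefore
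\[
\pm\eps^3x_\alpha+O(\eps^4).
\]
Exchanging kets and bras gives $\chi_\alpha$ in the same way.

\smallskip
\emph{Other words.} A word that is not spread is nonzero on at most $8w$ blocks. Consider the marginal on the union of $R$ with these blocks, which belongs to $\Theta_R$. At $\eps=0$, its derivative is the corresponding marginal of $xz^{\mathbf0}+y_{\mathbf0}\chi$. For $\alpha\ne\mathbf0$, its $(\alpha,\mathbf0)$ entry is $x_\alpha$ and its $(\mathbf0,\alpha)$ entry is $\chi_\alpha$. Its $(\mathbf0,\mathbf0)$ entry is $x_{\mathbf0}+\chi_{\mathbf0}$.

\smallskip
We have found $2\dim H-1$ linearly independent limits. For small $\eps\ne0$, the Jacobian therefore has rank at least $2\dim H-1=\dim\cV$. Hence $\Theta_R$ is generically finite. \qed

\subsection{Proof of Theorem~\ref{thm:mixed}}\label{app:mixed}

Let $t=\tm$. We show that there is $s_0=s_0(d)$ such that, for $|S|\ge s_0$ and generic $(T_A)_{A\subsetneq S}$, these tensors and the invariants of degree $t$ determine $T_S$. The theorem then follows from Proposition~\ref{prop:marg} with $q=s_0$, by induction on $|S|$.

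Apply Lemma~\ref{lem:cover} to the mixed system with $\eta=1/(4t\log m)$. Let $K$ be the largest multiple of $K_0$ such that
\[
hK+(t-1)(L+1)\le|S|,\qquad\text{where }L=\lceil2\eta K\rceil .
\]
Split $S=S'\sqcup S''$ with $|S''|=hK$. Then $|S'|=2(t-1)\eta K+O(1)$, so $m^{|S'|}\le2^K$ when $|S|$ is large.

Inside $S'$, mark $L+1$ disjoint groups of $t-1$ sites, numbered $0,\dots,L$. For each $\beta\in\{0,1\}^L$, define a partition $S'=A_1^\beta\sqcup\dots\sqcup A_{t-1}^\beta$ as follows. Site $i$ of group $0$ goes to $A_i^\beta$. Site $i$ of group $l\ge1$ goes to $A_{i+\beta_l}^\beta$, with indices taken modulo $t-1$. Unmarked sites go to $A_1^\beta$. The sets $A_i^\beta$ are nonempty proper subsets of $S'$, and they are distinct for distinct pairs $(i,\beta)$.

For $A\subset S'$, the tensors $T_{A\cup A'}$ with $A'\subset S''$ together form an element of $\g^{\otimes A}\otimes\End(V)^{\otimes S''}$. Using the trace form, view this element as a linear map
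\[
\rho[A]:\g^{\otimes A}\to\End(V)^{\otimes hK},
\]
and embed its domain in $\C^{2^K}$. Regrouping the tensor factors according to the partition $\beta$ gives an injective map $\Gamma_\beta:\g^{\otimes S}\to\cX$. With $Y_i^\beta=\rho[A_i^\beta]$, extended in any way to $\C^{2^K}$, the coordinates of $\Phi_{Y^\beta}\Gamma_\beta T_S$ are local unitary invariants of degree $t$. They are linear in $T_S$, and their coefficients involve only tensors $T_A$ with $A\subsetneq S$.

The maps $\rho[A_i^\beta]$ involve disjoint sets of variables, so over $\C$ they can be prescribed arbitrarily. There are at least $2^{2\eta K}$ values of $\beta$, while $\ln\dim\g^{\otimes S}=O(K)$. By Lemma~\ref{lem:cover}, the linear system for $T_S$ is injective for some complex values of the smaller tensors. One of its maximal minors is therefore a nonzero polynomial, and the system is injective for almost every state. \qed

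\end{document}
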